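\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\rr}{\mathrm{r}}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gp}[1]{\langle #1 \rangle}

\begin{document}

\title{On ranks of malnormal and acylindrical amalgams of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all possible ranks of the groups $A$, $B$, $C$, $A *_C B$ when $C$ is malnormal. We do the same for torsion-free $k$-acylindrical amalgams with noncyclic $C$. In particular, the coefficient $2k+1$ in Weidmann's rank formula is best possible for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rr(G)$ denote the rank of a group $G$, that is, the least number of its generators. Let $G = A *_C B$ be an amalgam of finitely generated groups $A, B, C$ which is {\em proper}, meaning that $A \ne C \ne B$. If $C = \{1\}$, then $\rr(G) = \rr(A) + \rr(B)$ by Grushko's theorem. The rank problem for amalgams asks what replaces this formula when $C \ne \{1\}$. Kaufmann and Zieschang \cite{KZ} showed that the natural guess $\rr(G) \ge \rr(A) + \rr(B) - \rr(C)$ is wrong, and Weidmann \cite{W1} showed that no useful lower bound on $\rr(G)$ holds without further assumptions.

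The classical assumption is that $C$ is {\em malnormal}, i.e., $C \cap gCg^{-1} = \{1\}$ for all $g \in G \setminus C$. Karrass and Solitar \cite{KS} proved that then $\rr(G) \ge 3$, and Weidmann \cite{W2} proved that
\begin{equation}\label{wd}
\rr(A) + \rr(B) \le 3\,\rr(G) + 2\,\rr(C) - 5 .
\end{equation}
More generally, following Sela \cite{Se}, an amalgam is called {\em $k$-acylindrical} if no nontrivial element fixes a segment of length $k+1$ in its Bass--Serre tree. The malnormal case is $k=1$. Weidmann \cite{W3} extended \eqref{wd} to $k$-acylindrical splittings, with $2k+1$ as the coefficient of $\rr(G)$; see \cite{Sy} for an application. For the related problem of bounding the number of edges in an acylindrical splitting, the sharp bound was found by Hill \cite{H}. As far as we know, it has remained open whether the coefficients $3$ and $2k+1$ can be lowered for amalgams, and which ranks actually occur.

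In this article we answer these questions. Write $a, b, m, n$ for the ranks of $A, B, C, G$, resp., where $m \ge 1$. We show that a proper amalgam with these ranks and with malnormal $C$ exists if and only if
\begin{gather*}
a, b \ge 2, \qquad 3 \le n \le a+b, \qquad (a,b,n) \ne (m+2,m+2,3), \\
a + b \le 3n + 2m - 5, \qquad \max(a,b) \le 2n + m - 3 .
\end{gather*}
Thus \eqref{wd} is an equality for suitable groups with any $m \ge 1$ and $n \ge 3$, but it is not the only restriction. For torsion-free $k$-acylindrical amalgams we prove that
\begin{align}\label{in1}
a + b &\le 2m + (2k+1)(n-2) + 2\lfloor k/2 \rfloor + 1 , \\ \label{in2}
\max(a,b) &\le m + (k+1)(n-2) + \lfloor k/2 \rfloor + 1 .
\end{align}
For $k, m \ge 2$ the only other restrictions are the obvious ones, $a, b, n \ge 2$ and $n \le a+b$. In all our examples $A, B$ are torsion-free hyperbolic groups and $C$ is free.

The idea can be described as follows. In the process of folding a generating set of $G$, one generator contributes at most $2k+1$ new generators to the factors. We choose the relations of $A$ and $B$ so that this maximum is reached, by making all $2k+1$ syllables of an element of $G$ recoverable from that element and the previous generators. The syllables stay independent in $A$ and $B$ because they are independent in two finite quotients of coprime orders. The smallest example is given in Sect.~2. The inequalities are proved in Sect.~3 and the general construction is carried out in Sect.~4. These are combined in Theorem~\ref{main} in Sect.~5. The cases that we do not settle are pointed out in Sect.~6.

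\section{An Amalgam of Rank Three}

For words $p,q$ and a large integer $L$, put
\begin{equation}\label{W}
W(p,q) := p^{L} \, q \, p^{2L} \, q \, p^{3L} \cdots q \, p^{40L} .
\end{equation}
Let $U_j(\xi,\eta) := W((\xi^j\eta)^2, \eta^2)$ and consider the groups
\begin{align*}
A &= \gp{\, c, x, y, s \mid c^2 = U_1(x,y), \ s c^2 s^{-1} = U_2(x,y) \,} , \\
B &= \gp{\, c, z \mid c = U_3(c^2, zc^2z^{-1}), \ z = U_4(c^2, zc^2z^{-1}) \,} .
\end{align*}
By Lemmas~\ref{words}--\ref{graph} below, applied to a loop labeled $c$ with a pendant edge for each of the other letters, $C = \gp{c}$ is an infinite cyclic proper malnormal subgroup of both groups. Hence $\rr(B) = 2$. Since $A$ maps onto $(\ZZ/2\ZZ)^4$, we have $\rr(A) = 4$.

Let $H$ be the subgroup of $G = A *_C B$ generated by $x$, $y$ and $g = zs^{-1}$. By the relations of $A$, it contains $c^2$ and $sc^2s^{-1}$. Conjugating the latter by $g$, we get $zc^2z^{-1} \in H$. Now the relations of $B$ give $c, z \in H$, and so $s \in H$. Therefore $\rr(G) \le 3$, and \eqref{wd} turns into the equality $4+2 = 9+2-5$.

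Note that $c^2$ travels from $A$ to $B$ and its root travels back. Such exchanges across an edge are familiar from folding sequences, see Dunwoody \cite{Du}. We will use them along paths of length $k$.

\section{Bounding the Ranks of the Factors}

In this section $G = A *_C B$ is a proper $k$-acylindrical amalgam with $C \ne \{1\}$, and $T$ is its Bass--Serre tree. The vertices of $T$ are of two {\em kinds}, which correspond to $A$ and $B$. Here and below we denote
$$
h := \lfloor k/2 \rfloor , \qquad N(n) := k(n-2) + h , \qquad t_+ := \max(t,0) .
$$

For a subgroup $H \ne \{1\}$ of $G$, let $T_H$ be the smallest subtree of $T$ that contains the fixed vertices of all nontrivial elliptic elements of $H$ and the axes of all hyperbolic elements of $H$. Clearly, $T_{gHg^{-1}} = gT_H$, and $T_H \subseteq T_K$ if $H \subseteq K$. Let $\CC_1, \CC_2, \dots$ be the smallest families of subgroups with the following properties.

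\begin{itemize}
\item[(C1)] Every nontrivial cyclic subgroup that fixes a vertex is in $\CC_1$.
\item[(C2)] If $H \in \CC_i$, $K \in \CC_j$ and $T_H \cap T_K \ne \varnothing$, then $\gp{H,K} \in \CC_{i+j}$.
\item[(C3)] If $H \in \CC_i$, $g \in G$ and $T_H \cap gT_H \ne \varnothing$, then $\gp{H,g} \in \CC_{i+1}$.
\end{itemize}

Our first lemma is a form of Weidmann's Nielsen method \cite{W2}. We include a short proof by Stallings foldings \cite{St}.

\begin{lemma}\label{fold}
If $G$ is generated by $n$ elements, then $G \in \CC_i$ for some $i \le n$.
\end{lemma}

\begin{proof}
By a {\em model} we mean a connected $G$-graph $X$, an equivariant map $f : X \to T$ that sends edges to edges, and an invariant family of disjoint subgraphs of $X$, called {\em blocks}, that contain all the vertices, subject to two conditions.

First, let $Z$ be a block with stabilizer $H$. Then either $H = \{1\}$, $Z$ is a vertex and $Z$ is given weight $0$, or $f$ maps $Z$ isomorphically onto $T_H$ and $Z$ is given a weight $i$ such that $H \in \CC_i$. Weights are constant on orbits.

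Second, the edges outside the blocks, called {\em free} edges, have trivial stabilizers and form a finite number $E$ of orbits. If $V$ is the number of orbits of blocks and $\Sigma$ is the sum of their weights, then
\begin{equation}\label{wt}
1 + E - V + \Sigma \le n .
\end{equation}

A suitable subdivision of the Cayley graph of $G$ is a model, with vertices as blocks. Choose a model with minimal $E$. If $E = 0$, then $X$ is a single block with stabilizer $G$, and we are done by \eqref{wt}.

Assume that $E > 0$. Edges of $T$ have nontrivial stabilizers, so $f$ is not injective. As $X$ is connected and $T$ is a tree, there are distinct oriented edges $e, e'$ with the same initial vertex and the same image. One of them, say $e$, is free. Suppose that $e' = ge$ for some $g \in G$. Then $g \ne 1$ fixes $f(e)$ and stabilizes the block that contains the initial vertex of $e$. Hence this block has an edge with the same initial vertex and the same image as $e$, and we take that edge for $e'$. Since $G$ acts on $T$ without inversions, we may thus assume that $e'$ is not in the orbit of $e$ or of its inverse.

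Let $Z, Z'$ be the blocks that contain the terminal vertices of $e, e'$, and let $H, H'$ be their stabilizers. The terminal vertex $w$ of $f(e)$ lies in $f(Z) \cap f(Z')$.

If $Z, Z'$ are in different orbits, put $H^* := \gp{H,H'}$. By (C2), $H^*$ is trivial or belongs to $\CC_i$, where $i$ is the sum of the two weights. If $Z' = gZ$, put $H^* := \gp{H,g}$. Then $H^*$ is trivial or belongs to $\CC_i$, where $i$ exceeds the weight of $Z$ by one. Indeed, this follows from (C3) if $H \ne \{1\}$, while if $H = \{1\}$, then $g$ fixes $w$ and (C1) applies.

Let $Z^*$ be a copy of $T_{H^*}$, or of $\{w\}$ if $H^*$ is trivial. In all cases $f$ maps $Z$ and $Z'$ into $Z^*$. Delete the orbit of $e$, replace the orbits of $Z$ and $Z'$ by the orbit $G \times_{H^*} Z^*$ of $Z^*$, and reattach the remaining free edges by means of these maps. The new graph is connected because the image of $e'$ joins the images of the endpoints of $e$. The left side of \eqref{wt} has not increased. We have obtained a model with smaller $E$, a contradiction.
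\end{proof}

Let $e$ be an edge of $T$ with endpoints $u, v$ of kinds $A, B$, resp., and let $G_e, G_u, G_v$ be the stabilizers. Let $S \subseteq G_u$ and $S' \subseteq G_v$ have at most $\al$ and $\beta$ elements, resp. We call $P = \gp{G_e, S, S'}$ a {\em standard subgroup of size} $(\al,\beta)$, and we call $Pe$ its {\em span}, regarded as a part of the data. The span is a subtree, because every generator of $P$ fixes an endpoint of $e$. Conjugating by elements of $P$, we see that any edge of the span can play the role of $e$.

To {\em pay at} a vertex will mean to add $1$ to the coordinate of the size that corresponds to the kind of this vertex.

\begin{lemma}\label{pay}
A standard subgroup $P$ and its span $D$ can be enlarged so as to contain
\begin{itemize}
\item[(a)] a given element that fixes a vertex $w \in D$, by paying at $w$;
\item[(b)] a given path that starts in $D$, by paying at each of its vertices but the last;
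\item[(c)] a given element $g$ such that $w, g^{-1}w \in D$, by paying at $w$;
\item[(d)] a given standard subgroup whose span shares a vertex $w$ with $D$, by adding its size and paying at $w$.
\end{itemize}
Furthermore, if $\{1\} \ne H \subseteq P$, then $T_H$ lies in the $k$-neighborhood of $D$.
\end{lemma}

\begin{proof}
For (a), take for $e$ an edge of $D$ at $w$. Part (b) follows from (a), since the stabilizer of a vertex is transitive on the edges at this vertex. In (c), the vertices $w, g^{-1}w$ are of the same kind, so $pg^{-1}w = w$ for some $p \in P$, and we apply (a) to $pg^{-1}$. In (d), use (b) to make the spans share an edge and take this edge for $e$ in both subgroups.

Finally, $D$ is $H$-invariant. So it contains the axes of the hyperbolic elements of $H$ and meets the fixed tree of every elliptic element of $H$. For a nontrivial element this fixed tree has diameter at most $k$.
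\end{proof}

Say that a size $(\al,\beta)$ is {\em $(M,\mu)$-bounded} if $(\al - M)_+ + (\beta - M)_+ \le \mu$. The sum of an $(M,\mu)$-bounded size and an $(M',\mu')$-bounded size is $(M+M',\mu+\mu')$-bounded. We will repeatedly use the following count.

\begin{itemize}
\item[(P)] Suppose that two paths of length at most $\ell$ end in vertices of the same kind. Pay for both paths as in Lemma~\ref{pay}(b), and pay once at the end of one of them. The total is at most $(\ell+1,\ell)$ or $(\ell,\ell+1)$, so it is $(\ell,1)$-bounded.
\end{itemize}

Cyclic subgroups reach only half as far as the others. This fact also underlies the sharp accessibility bound in \cite{H}.

\begin{lemma}\label{cyc}
Let $\gp{x} \in \CC_1$, let $w$ be a vertex of $T_{\gp{x}}$, and let $v$ be the vertex nearest to $w$ that is fixed by $x$. Then $[v,w]$ has length at most $h$. If $v \ne w$, then $x$ lies in a standard subgroup whose span contains $[v,w]$ and whose size is given by one payment at each vertex of $[v,w]$ other than $w$.
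\end{lemma}

\begin{proof}
The tree $T_{\gp{x}}$ is the union of the fixed trees of the nontrivial powers of $x$, so some $x^j \ne 1$ fixes $w$. Then $x^j$ fixes the segment $[w,xw]$, whose midpoint is $v$. This proves the first claim. For the second, start with the stabilizer of the first edge of $[v,w]$, pay at $v$ for $x$, and apply Lemma~\ref{pay}(b) to the rest of the segment.
\end{proof}

\begin{lemma}\label{size}
Assume that $k \le 2$ or that $G$ is torsion-free. Let $H \in \CC_n$, $n \ge 2$. If $(k,n) = (1,2)$, then $H$ is generated by two elements and fixes a vertex. Otherwise, $H$ lies in a standard subgroup of $(N(n), n-1)$-bounded size. If $(k,n) = (1,3)$, this size can be taken to be $(3,1)$ or $(1,3)$.
\end{lemma}

\begin{proof}
First let $n = 2$. We claim that either $H$ is generated by two elements with a common fixed vertex, or $h \ge 1$ and $H$ lies in a standard subgroup of $(h,1)$-bounded size. This suffices, since in the first case the size $(2,0)$ or $(0,2)$ will do, and it is $(h,1)$-bounded for $k \ge 2$.

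Suppose $H = \gp{x,x'}$ is obtained by (C2) and $w$ is a vertex of $T_{\gp{x}} \cap T_{\gp{x'}}$. If $x, x'$ both fix $w$, we are in the first case. Otherwise, apply Lemma~\ref{cyc} to those of $x, x'$ that move $w$, and then use Lemma~\ref{pay}(a) or (d) at $w$. The claim follows from (P).

Suppose $H = \gp{x,g}$ is obtained by (C3), and let $w$ and $w' = g^{-1}w$ be vertices of $T_{\gp{x}}$. Let $v, v'$ be the vertices nearest to $w, w'$ that are fixed by $x$. If $v = v' = w = w'$, we are in the first case. If $v = v'$ and, say, $v \ne w$, then apply Lemma~\ref{cyc} to $w$, pay for $[v,w']$ and use Lemma~\ref{pay}(c). Again (P) gives the claim.

Now let $v \ne v'$, so that $[w,w'] = [w,v] \cup [v,v'] \cup [v',w']$. A nontrivial power of $x$ fixes $[w,v']$, hence $[w,w']$ has length at most $k+h$. If $x$ has infinite order, then a nontrivial power of $x$ fixes both $w$ and $w'$, and the length is at most $k$. The length is even, so under either of our assumptions it is at most $2h$; in particular, $h \ge 1$. Start with the stabilizer of an edge of $[v,v']$, which contains $x$. Pay at the interior vertices of $[w,w']$ to include this segment in the span, and pay at $w$ for $g$. The size is at most $(h,h)$. The claim is proved.

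Now let $n \ge 3$ and argue by induction. Assume first that, in case $k=1$, the last step in the construction of $H$ does not use a member of $\CC_2$.

If $H = \gp{K,g}$ is obtained by (C3), take a standard subgroup for $K \in \CC_{n-1}$ and vertices $w, g^{-1}w \in T_K$. They are within distance $k$ of the span. By Lemma~\ref{pay}(b),(c) and (P), we can include $g$ at a $(k,1)$-bounded cost, as required.

Let $H = \gp{K,K'}$ be obtained by (C2), where $K \in \CC_i$, $K' \in \CC_j$, $i \ge j$, $i+j = n$, and let $w$ be a vertex of $T_K \cap T_{K'}$. Extend the span of a standard subgroup for $K$ to $w$. If $j = 1$, then $K'$ fixes $w$ or Lemma~\ref{cyc} applies to it, and the total additional cost is again $(k,1)$-bounded. If $j \ge 2$, extend also the span for $K'$ to $w$ and use Lemma~\ref{pay}(d). The resulting size is $(N(i)+N(j)+k, \, n-1)$-bounded, and $N(i) + N(j) + k = N(n) + h - k \le N(n)$.

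It remains to consider the case when $k = 1$ and the last step uses some $K \in \CC_2$. This includes the case $(k,n) = (1,3)$. Let $K$ fix a vertex $v$ and let $w \in T_K$ be a vertex of the intersection in (C2) or (C3). Then $w$ is equal or adjacent to $v$. So two payments at $v$ give a standard subgroup that contains $K$ and whose span contains $v, w$. There are four possibilities.

If $H = \gp{K,g}$ is obtained by (C3), then $g^{-1}w$ is equal or adjacent to $v$ and is of the same kind as $w$. If $w = v$, we pay once more at $v$. Otherwise we pay once at $v$ and once at $w$. The size is at most $(3,1)$ or $(1,3)$, and these are $(1,2)$-bounded.

If $K$ is joined with a member of $\CC_1$, then this member fixes $w$ by Lemma~\ref{cyc}, so one more payment suffices. The size is again at most $(3,1)$ or $(1,3)$.

If $K$ is joined with another member of $\CC_2$, then five payments suffice in total, and the size is $(2,3)$-bounded.

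If $K$ is joined with $K' \in \CC_{n-2}$, where $n - 2 \ge 3$, then we add at most four payments to the size for $K'$, and this addition is $(2,2)$-bounded. In each case we get the required bound.
\end{proof}

\begin{lemma}\label{ineq}
Assume that $k \le 2$ or that $G$ is torsion-free. Then the ranks $a,b,m,n$ of $A,B,C,G$ satisfy $n \ge 2$ and
\begin{equation}\label{in3}
(a - m - N(n))_+ + (b - m - N(n))_+ \le n-1 .
\end{equation}
If $k = 1$, then $n \ge 3$. If $k = 1$ and $n = 3$, then $\min(a,b) \le m+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fold}, $G \in \CC_i$ for some $i \le n$. As $G$ fixes no vertex, we have $i \ge 2$, and $i \ge 3$ if $k=1$. By Lemma~\ref{size}, $G$ is itself standard, of a size $(\al,\beta)$ described in that lemma. Thus $G = \gp{A',B'}$, where $A' \subseteq A$ is generated by $C$ and $\al$ elements and $B' \subseteq B$ is generated by $C$ and $\beta$ elements. Every element of $G \setminus C$ is an alternating product of elements of $A' \setminus C$ and $B' \setminus C$. The normal form theorem now yields $A' = A$ and $B' = B$. Hence $a \le m + \al$ and $b \le m + \beta$.
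\end{proof}

Observe that \eqref{in3} is equivalent to the pair of inequalities \eqref{in1}--\eqref{in2}.

\section{Constructing Amalgams with Large Factors}

We use small cancellation theory as presented in \cite[Ch.~V]{LS}. Recall that a finite $C'(1/6)$ presentation in which no relator is a proper power defines a torsion-free hyperbolic group. As in Rips's construction \cite{R}, long relators will force given elements into given subgroups. The next two lemmas are of a standard type.

\begin{lemma}\label{words}
Let $(u_j, p_j, q_j)$ be finitely many triples of elements of a free group. Assume that each $p_j$ is cyclically reduced and does not commute with $q_j$, and that nontrivial powers of $p_i, p_j$ are not conjugate for $i \ne j$. Let $R_j$ be the cyclic reduction of $u_j W(p_j,q_j)$, see \eqref{W}. If $L$ is large enough, then the words $R_j$ are not proper powers and satisfy $C'(1/7)$, and every subword of the cyclic word $R_j$ that is longer than $|R_j|/7$ contains $p_j$.
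\end{lemma}

\begin{proof}
Below, $O(1)$ is bounded independently of $L$. Write $p = p_j$. Positive and negative powers of $p$ are not conjugate, so for a fixed $v$ the cancellation in $p^i v p^{i'}$, where $i, i' > 0$, is bounded. If $v$ does not commute with $p$, then the axes of $p$ and $vpv^{-1}$ in the Cayley tree have bounded intersection, so the $p$-periodicity of this word breaks within a bounded distance of $v$.

Call a maximal $p$-periodic subword of the cyclic word $R_j$ a {\em run} if its length is at least $L/2$. By the above, the runs cover $R_j$ with gaps and overlaps of length $O(1)$, and their lengths are $iL|p| + O(1)$, $i = 1, \dots, 40$. The only exception is that, when $u_j$ commutes with $p$, the first and the last runs merge into one of length $41L|p| + O(1)$. In either case the lengths are distinct. Hence $R_j$ is not a proper power, and a word that occurs at two places in $R_j$ cannot contain a run together with its two neighboring letters. Such a word has length at most $82L|p| + O(1)$, whereas $|R_j| = 820L|p| + O(1)$.

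A long common subword of $R_j$ and $R_j^{-1}$, or of $R_j$ and $R_i^{\pm 1}$ with $i \ne j$, would contain a long word that is both $p$-periodic and $p^{-1}$-periodic, resp., $p_i^{\pm1}$-periodic. By the Fine--Wilf theorem \cite{FW}, the two periods would have conjugate positive powers. So these common subwords have length $O(1)$, and $C'(1/7)$ follows. The last claim is clear from the description of the runs.
\end{proof}

A graph whose oriented edges are labeled by letters is {\em folded} if distinct edges with the same initial vertex have distinct labels. We write $\lambda(p)$ for the label of a path $p$. The hypothesis of the next lemma says that the graph has no missing relators; compare McCammond and Wise \cite{MW}.

\begin{lemma}\label{graph}
Let a group $A$ be given by a finite $C'(1/7)$ presentation and let $\Gamma$ be a connected folded graph over its generators, with base vertex $o$. Suppose that for every cyclic permutation $R$ of a relator or of its inverse, every path in $\Gamma$ labeled by a prefix of $R$ longer than $|R|/7$ extends to a closed path labeled $R$. Let $\widehat\Gamma$ be obtained from $\Gamma$ by attaching $2$-cells along all closed paths labeled by relators, and let $C \subseteq A$ be the image of $\pi_1(\Gamma,o)$.
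\begin{itemize}
\item[(a)] A path in $\Gamma$ whose label is trivial in $A$ is closed and is null-homotopic in $\widehat\Gamma$. In particular, $C \cong \pi_1(\widehat\Gamma,o)$.
\item[(b)] Let $u = gu'g^{-1} \ne 1$, where $u, u' \in C$ and $g \in A \setminus C$. Then there are paths $p, p'$ from $o$ to distinct vertices of $\Gamma$, and closed paths $q, q'$ at these vertices with the same nonempty reduced label, such that $u = \lambda(pqp^{-1})$ and $u' = \lambda(p'q'p'^{-1})$ in $A$.
\end{itemize}
In particular, if no letter occurs on two different edges of $\Gamma$, then $C$ is malnormal in $A$.
\end{lemma}

\begin{proof}
For (a), consider all disk diagrams for the labels of paths that are homotopic in $\widehat\Gamma$ to the given path.

For (b), consider all paths $p,q,p',q'$ with $q, q'$ closed, $u = \lambda(pqp^{-1})$ and $u' = \lambda(p'q'p'^{-1})$. With them, consider all annular diagrams with boundary labels $\lambda(q)$, $\lambda(q')$ in which the two base points are joined by a path whose label equals $\lambda(p)^{-1} g \lambda(p')$ in $A$. Such diagrams exist by van Kampen's lemma. We may move the base points along the boundary, changing $p, p'$ accordingly.

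In either case, choose a diagram $\Delta$ with the least number of faces and, subject to this, the least number of edges. The cancellation of a pair of faces is a surgery inside a disk, see \cite[\S 11]{O}, and preserves the above requirements. Hence $\Delta$ is reduced. As $\Gamma$ is folded, a spur of $\Delta$ corresponds to a backtrack in $\Gamma$. So $\Delta$ has no vertices of degree $1$, except possibly the base point in (a).

Erase the vertices of degree $2$, except the base point in (a), and call the resulting edges {\em arcs}. An arc with faces on both sides is labeled by a piece. Suppose that an arc lies both on the boundary of $\Delta$ and on a face, and is longer than $1/7$ of the perimeter of this face. By the hypothesis, we can push the corresponding path of $\Gamma$ across a $2$-cell of $\widehat\Gamma$ and remove the face, contrary to minimality. Therefore every face has at least $7$ sides.

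Let $V, E, F$ be the numbers of vertices, arcs and faces, so that $7F \le 2E$. In (a), if $\Delta$ is not a point, then $3V - 2 \le 2E$, and we get the contradiction $1 = V - E + F \le \frac23 - \frac{E}{21}$. This proves (a).

In (b), if $\Delta$ is not a circle, then $0 < 3V \le 2E$, and we get the contradiction $0 = V - E + F \le -\frac{E}{21}$. So $\Delta$ is a circle. Moving one base point along the connecting path, we arrange that $\lambda(q) = \lambda(q')$ and $g = \lambda(p)\lambda(p')^{-1}$. Since $g \notin C$, the paths $p, p'$ end in distinct vertices. It remains to reduce the common label of $q, q'$.

For the last claim, note that two paths with the same label that start at distinct vertices of a folded graph are at distinct vertices at all times.
\end{proof}

We now turn to the main construction.

\begin{lemma}\label{key}
Let $k, m \ge 1$, where $m \ge 2$ if $k \ge 2$. Let $n - 1 = n_0 + n_1$, where $n_0 \ge 1$, $n_1 \ge 0$, and $n_0 \ge 2$ if $k = 1$. Suppose that
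$$
2 \le a \le m + N(n) + n_0 , \qquad 2 \le b \le m + N(n) + n_1 .
$$
Then there is a proper $k$-acylindrical amalgam $G = A *_C B$ such that $A, B$ are torsion-free hyperbolic groups of ranks $a, b$, the group $C$ is free of rank $m$, and $\rr(G) \le n$.
\end{lemma}

\begin{proof}
We construct groups $A_0 = A$ and $A_1 = B$. The indices $0, 1$ are called {\em sides} and are taken modulo $2$. The letters $c_1, \dots, c_m$ will form a basis of $C$.

\smallskip
{\em Step 1: The letters.}
A {\em leg} of side $\sigma$ and length $\ell \ge 1$ consists of {\em main} letters $t_1, \dots, t_{\ell-1}$, where $t_i$ has side $\sigma + i$, and {\em auxiliary} letters $y_{i,j}$, where $1 \le i \le \ell$ and $0 \le j \le i$. A {\em bridge} of side $\sigma$ and length $\ell$ consists of two such legs, the letters of the second one being primed, a main letter $z$ of side $\sigma + \ell$, and some further main letters of side $\sigma$ specified next. Different bridges have different letters, although we do not show this in the notation.

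We take one {\em initial} bridge of side $0$ and length $\max(h,1)$. Its further letters are $x, x'$ if $k \ge 2$, and $x, x', s'$ if $k = 1$. We also take {\em ordinary} bridges, which have length $k$ and further letters $s, s'$. There are $n_1$ of them of side $1$. There are $n_0 - 1$ of them of side $0$ if $k \ge 2$, and $n_0 - 2$ if $k = 1$.

An ordinary bridge has $k+1$ main letters of its own side and $k$ of the other side. For the initial bridge these numbers are $h+1$ and $h$ if $k \ge 2$, and they are $3$ and $1$ if $k = 1$. Hence there are $N(n) + n_\rho$ main letters of side $\rho$. Put $x_0 := x$ and let $x_1$ be a main letter of side $1$ of the initial bridge.

Denote $\e_0 := c_1^5$ and $\e_1 := c_1^6$. For a leg of side $\sigma$, put
$$
\e(y_{i,i}) := \e_{\sigma+i-1} , \qquad \e(y_{i,j}) := 1 \quad \mbox{for } j < i .
$$
If $k \ge 2$, let $Y$ be the set of all auxiliary letters. If $k = 1$, then all legs have length $1$. In this case we put $Y := \varnothing$ and regard $y_{1,0}$ and $y_{1,1}$ as abbreviations for $c_1^{10}$ and $\e_\sigma$, resp.

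\smallskip
{\em Step 2: Two free groups and two graphs.}
For $k \ge 2$, we say that the letter $y_{i,j}$, $i < \ell$, of a leg of side $\sigma$ is {\em replaced on side} $\sigma+i$ by the word $t_i y_{i+1,j} t_i^{-1}$. In addition, the letters $y_{1,0}, y'_{1,0}$ of the initial bridge are replaced on side $0$ by $x^3, x'^3$, resp.

Let $F_\rho$ be the free group on $c_1, \dots, c_m$, the main letters of side $\rho$, and the letters of $Y$ that are not replaced on side $\rho$. For $y \in Y$, let $\ph_\rho(y) \in F_\rho$ be the word that replaces $y$ on side $\rho$ if there is one, and $y$ itself otherwise.

Define a graph $\Gamma_\rho$ with base vertex $o$ as follows. At $o$ there is a loop for each $c_i$ and for each letter of $Y$ that is not replaced on side $\rho$. If $k \ge 2$ and $\rho = 0$, there are two cycles of length $3$ through $o$, labeled $x^3$ and $x'^3$. Every other main letter of side $\rho$ labels an edge from $o$ to a new vertex. At the end of the edge $t_i$ there are loops labeled $y_{i+1,0}, \dots, y_{i+1,i}$. This graph is folded, and $\pi_1(\Gamma_\rho,o)$ has a basis with labels $c_1, \dots, c_m$ and $\ph_\rho(y)$, $y \in Y$.

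\smallskip
{\em Step 3: Two finite groups.}
Let $Q_0$ be the group of affine maps of $\FF_3^{a-1}$ generated by the translations and by $\theta_0 : v \mapsto -v$. Let $Q_1$ be the group of affine maps of $\FF_{11}^{b-1}$ generated by the translations and by $\theta_1 : v \mapsto 3v$. The orders of $\theta_0, \theta_1$ are $2, 5$, and the exponents of $Q_0, Q_1$ are $6, 55$.

A generating set of $Q_\rho$ contains an element that is not a translation, and we may take its fixed point for the origin. The orbit of the origin then lies in the span of the translation parts of the other generators. Hence
\begin{equation}\label{rkQ}
\rr(Q_0) \ge a , \qquad \rr(Q_1) \ge b .
\end{equation}
Also, if $t$ is a translation, then $t\theta_\rho t^{-1}\theta_\rho^{-1}$ generates $\gp{t}$, and so
\begin{equation}\label{tr}
t \in \gp{\theta_\rho, \, t\theta_\rho t^{-1}} .
\end{equation}

Among $c_2, \dots, c_m$ and the main letters of side $\rho$, {\em select} $a-1$ letters if $\rho = 0$ and $b-1$ letters if $\rho = 1$, so that $x_\rho$ is selected. This is possible by the assumptions on $a, b$. Define an epimorphism $\pi_\rho : F_\rho \to Q_\rho$ as follows. The selected letters go to a basis of translations and the remaining letters of this list go to $1$. Further, $\pi_\rho(c_1) := \theta_\rho$, and $\pi_\rho(y) := \pi_\rho(\e(y))$ for the letters $y \in Y$ of $F_\rho$.

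Note that $\pi_\rho(\e_\rho) = \theta_\rho$ and $\pi_\rho(\e_{\rho+1}) = 1$. It follows that
\begin{equation}\label{comp}
\pi_\rho(\ph_\rho(y)) = \pi_\rho(\e(y)) \quad \mbox{for all } y \in Y ,
\end{equation}
since both sides are trivial when $y$ is replaced on side $\rho$. For $k = 1$, the abbreviations also satisfy $\pi_\rho(y) = \pi_\rho(\e(y))$.

\smallskip
{\em Step 4: The requirements.}
We list statements of the form $u \in \gp{\xi,\eta}$ that we want to make true. Each of them is assigned to the side $\rho$ of the main letter that occurs in $\eta$, and then $u, \xi, \eta \in F_\rho$.

\begin{itemize}
\item[(R1)] For every bridge, of length $\ell$ say, and for $1 \le j \le \ell$,
$$ y_{\ell,j}, \ z y'_{\ell,j} z^{-1} \in \gp{y_{\ell,0}, \, z y'_{\ell,0} z^{-1}} . $$
\item[(R2)] For every leg and $1 \le i < \ell$, \ $t_i \in \gp{c_1, \, t_i y_{i+1,i+1} t_i^{-1}}$.
\item[(R3)] For all letters $s, s'$, \ $s \in \gp{c_1, \, s y_{1,1} s^{-1}}$ and $s' \in \gp{c_1, \, s' y'_{1,1} s'^{-1}}$.
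\item[(R4)] For every ordinary bridge of side $\sigma$, \ $s y_{1,0} s^{-1}, \ s' y'_{1,0} s'^{-1} \in \gp{c_1, x_\sigma}$.
\item[(R5)] Every letter among $c_2, \dots, c_m$ and the main letters of side $\rho$ that is not selected for side $\rho$ is in $\gp{c_1, x_\rho}$.
\end{itemize}
The remaining requirements concern the initial bridge and all $i = 1, \dots, m$. If this bridge has length $1$, put $d := z y'_{1,0} z^{-1}$ and $d' := z^{-1} y_{1,0} z$. Otherwise put $d := t_1 y_{2,2} t_1^{-1}$ and $d' := t'_1 y'_{2,2} t_1'^{-1}$. In both cases $d, d' \in F_1$.
\begin{itemize}
\item[(R6)] If $k = 1$, then $c_i^6, \ s' y'_{1,0} s'^{-1} \in \gp{x,x'}$ and $c_i \in \gp{c_i^6, d}$.
\item[(R7)] If $k \ge 2$, then
\begin{gather*}
c_i^6 \in \gp{y_{1,1}, x} , \quad c_i^6 \in \gp{y'_{1,1}, x'} , \quad c_i \in \gp{c_i^6, d} , \quad c_i \in \gp{c_i^6, d'} , \\
z \in \gp{c_1, \, z c_1 z^{-1}} .
\end{gather*}
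\end{itemize}

Every requirement is true in its group $Q_\rho$, i.e., $\pi_\rho(u) \in \pi_\rho(\gp{\xi,\eta})$. For (R2), (R3) and the last part of (R7) this is \eqref{tr}. For the requirements with $\xi = c_i^6$ it holds because $6$ is prime to $55$. In all other cases $\pi_\rho(u) = 1$.

Moreover, for every requirement and every $\nu \ge 1$, the word $\xi^\nu\eta$ is cyclically reduced and does not commute with $\eta$. It is not a proper power, since the main letter of $\eta$ has exactly one positive occurrence in it. Finally,
\begin{equation}\label{nr}
(\xi^\nu\eta)^2 \ \mbox{ is not the label of a path in } \Gamma_\rho .
\end{equation}
Indeed, if $k \ge 2$ and $\eta$ is $x$ or $x'$, then $(\xi^\nu\eta)^2$ contains $\xi\eta\xi$, where the letter $\xi$ labels only a loop at $o$ and $\eta$ labels no loop. In the other cases, the first positive occurrence of the main letter of $\eta$ is followed by a letter that cannot be read at the end of the corresponding edge.

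\smallskip
{\em Step 5: The groups.}
Choose an integer $\nu \ge 1$ for every requirement and for every $y \in Y$ so that all the corresponding words $\xi^\nu\eta$ and $c_1^\nu c_2$ have different lengths. Then no two of these words in the same free group have conjugate nontrivial powers. For a requirement of side $\rho$, pick $v \in \gp{\xi,\eta}$ with $\pi_\rho(v) = \pi_\rho(u)$ and form the relator
\begin{equation}\label{rel1}
u^{-1} v \, W\big( (\xi^\nu\eta)^{330}, \, \eta^{330} \big) .
\end{equation}
For $y \in Y$, put $U_y := \e(y) \, W\big( (c_1^\nu c_2)^{330}, \, c_2^{330} \big)$ and form the relator
\begin{equation}\label{rel2}
\ph_\rho(y)^{-1} U_y .
\end{equation}
Let $A_\rho$ be the quotient of $F_\rho$ by the cyclic reductions of all relators \eqref{rel1}--\eqref{rel2} of side $\rho$. Take $L$ so large that Lemma~\ref{words} applies to these two presentations and to the presentation
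\begin{equation}\label{presC}
C := \gp{\, c_1, \dots, c_m, \ Y \mid y^{-1} U_y, \ y \in Y \,}
\end{equation}
of the free group on $c_1, \dots, c_m$. Then $A_0, A_1$ are torsion-free hyperbolic groups.

By \eqref{comp}, and because $330 = 6 \cdot 55$, all the relators lie in the kernel of $\pi_\rho$. So $A_\rho$ maps onto $Q_\rho$. On the other hand, by (R5) and \eqref{rel2}, $A_\rho$ is generated by $c_1$ and the selected letters. In view of \eqref{rkQ}, we get $\rr(A_0) = a$ and $\rr(A_1) = b$.

Let us check the hypothesis of Lemma~\ref{graph} for $\Gamma_\rho$. By Lemma~\ref{words} and \eqref{nr}, no path of $\Gamma_\rho$ reads more than $1/7$ of a relator \eqref{rel1}. A relator \eqref{rel2} labels a closed path at $o$. A path that reads more than $1/7$ of it passes through an edge labeled $c_1$ or $c_2$. This edge is unique and $\Gamma_\rho$ is folded, so the path is a part of that closed path. Thus the hypothesis holds, and $\pi_1(\widehat\Gamma_\rho,o)$ has the presentation \eqref{presC}.

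By Lemma~\ref{graph}(a), the map $c_i \mapsto c_i$, $y \mapsto \ph_\rho(y)$ embeds $C$ in $A_\rho$. Moreover, $x_\rho \notin C$, because the edge labeled $x_\rho$ at $o$ is not a loop. We obtain a proper amalgam $G := A_0 *_C A_1$. All the requirements hold in $G$, and so do the equalities
\begin{equation}\label{eq}
y_{i,j} = t_i y_{i+1,j} t_i^{-1} \quad (j \le i < \ell) ,
\end{equation}
as well as $y_{1,0} = x^3$, $y'_{1,0} = x'^3$ for the initial bridge when $k \ge 2$.

\smallskip
{\em Step 6: The amalgam is $k$-acylindrical.}
If $k = 1$, then no letter occurs twice in $\Gamma_\rho$, so $C$ is malnormal in both factors, as required.

Let $k \ge 2$. Apply Lemma~\ref{graph} to the presentation \eqref{presC} and a bouquet of loops labeled by $Y$. It shows that $\gp{Y}$ is free on $Y$ and malnormal in $C$. For every leg, put $E_i := \gp{y_{i,0}, \dots, y_{i,i}}$. These subgroups are generated by disjoint subsets of $Y$. Hence a nontrivial element of $C$ is conjugate in $C$ into at most one of them, taken over all legs and all $i$. When this happens, we speak of the {\em leg} and the {\em level} $i$ of the element.

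Suppose that $u = gu'g^{-1} \ne 1$, where $u, u' \in C$ and $g \in A_\rho \setminus C$, and take $q, q'$ from Lemma~\ref{graph}(b). Every letter of their label occurs on two different edges of $\Gamma_\rho$. This leaves two possibilities.

\begin{itemize}
\item[(1)] One of $q, q'$ consists of loops at $o$ and the other consists of loops at the end of an edge $t_i$. Then $u, u'$ belong to the leg of $t_i$ and have levels $i, i+1$ in some order. Here $\rho = \sigma + i$, where $\sigma$ is the side of the leg.
\item[(2)] Both $q, q'$ run around the cycle $x^3$, or both run around the cycle $x'^3$. Then $u, u'$ belong to the same leg of the initial bridge and have level $1$. Here $\rho = 0$.
\end{itemize}

Now let $\gamma \ne 1$ fix a segment of length at least $2$ in the Bass--Serre tree. For an edge $gC$ of this segment, the element $g^{-1}\gamma g \in C$ is defined up to conjugation in $C$. Consecutive edges are related by (1) or (2). So all the edges have levels in one leg, say of side $\sigma$ and length $\ell$.

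Consider an edge of level $i$. At its endpoint of side $\sigma + i$, the segment can continue only by an edge of level $i+1$. At the other endpoint, it can continue only by an edge of level $i-1$ or, if $i = 1$ and the bridge is initial, by an edge of level $1$. For an ordinary bridge the levels are therefore strictly monotone, and the segment has length at most $\ell = k$. For the initial bridge the sequence of levels is a part of $h, \dots, 2, 1, 1, 2, \dots, h$, and the length is at most $2h \le k$.

\smallskip
{\em Step 7: The group $G$ is generated by $n$ elements.}
For every bridge, put
$$
\tau := t_1 \cdots t_{\ell-1} , \qquad \gamma_j := \tau y_{\ell,j} \tau^{-1} \quad (0 \le j \le \ell) ,
$$
define $\tau', \gamma'_j$ in the same way for the second leg, and let $\mu := \tau z \tau'^{-1}$. By \eqref{eq},
$$
\gamma_0 = y_{1,0} , \qquad \gamma_j = (t_1 \cdots t_{j-1}) \, y_{j,j} \, (t_1 \cdots t_{j-1})^{-1} \quad (j \ge 1) .
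$$
Conjugating (R1) by $\tau$, and applying (R2) for $i = 1, 2, \dots$ in turn, we obtain
\begin{align}\label{g1}
\gamma_j, \ \mu\gamma'_j\mu^{-1} &\in \gp{\gamma_0, \, \mu\gamma'_0\mu^{-1}} \quad \mbox{for all } j , \\ \label{g2}
t_1, \dots, t_{\ell-1} &\in \gp{c_1, \gamma_1, \dots, \gamma_\ell} ,
\end{align}
and \eqref{g2} also holds with primes.

Let $H$ be the subgroup generated by the following $n$ elements. Every ordinary bridge contributes $s\mu s'^{-1}$. The initial bridge contributes $x$ and $\mu x' \mu^{-1}$ if $k \ge 2$, and it contributes $x$, $x'$, $zs'^{-1}$ if $k = 1$. We first show that $H$ contains $C$ and the main letters of the initial bridge.

Let $k = 1$, so that $\mu = z$. By (R6), $H$ contains all $c_i^6$ and $s'\gamma'_0s'^{-1}$. Conjugating the latter by $zs'^{-1}$, we get $d \in H$, and so $C \subseteq H$ by (R6). By \eqref{g1}, $z\gamma'_1z^{-1} \in H$. Conjugating back, we get $s'\gamma'_1s'^{-1} \in H$. Hence $s' \in H$ by (R3), and $z \in H$.

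Let $k \ge 2$ and denote $H' := \mu^{-1}H\mu$. Then $x \in H$ and $x' \in H'$, so $\gamma_0 = x^3 \in H$ and $\gamma'_0 = x'^3 \in H'$. By \eqref{g1}, $\gamma_j \in H$ and $\gamma'_j \in H'$ for all $j$. It follows that $d \in H$ and $d' \in H'$. Indeed, $d = \gamma_2$, $d' = \gamma'_2$ if $\ell \ge 2$, and $d = \mu\gamma'_0\mu^{-1}$, $d' = \mu^{-1}\gamma_0\mu$ if $\ell = 1$. Now (R7) gives $C \subseteq H \cap H'$. By \eqref{g2}, $H$ contains all $t_i$ and $H'$ contains all $t'_i$. Hence $\tau \in H$, $\tau' \in H'$, and therefore $H' = z^{-1}Hz$. So $zc_1z^{-1} \in H$, and $z \in H$ by (R7). Thus $H' = H$, and $H$ contains all the main letters of the initial bridge.

Finally, consider an ordinary bridge and its generator $g = s\mu s'^{-1}$. Since $c_1, x_0, x_1 \in H$, (R4) shows that $H$ contains $s\gamma_0s^{-1}$ and $s'\gamma'_0s'^{-1}$. Conjugating the latter by $g$, we see that $s^{-1}Hs$ contains $\gamma_0$ and $\mu\gamma'_0\mu^{-1}$. By \eqref{g1}, $H$ contains all $s\gamma_js^{-1}$ and all
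$$
g^{-1} (s\mu\gamma'_j\mu^{-1}s^{-1}) g = s'\gamma'_js'^{-1} .
$$
Taking $j = 1$ and using (R3), we get $s, s' \in H$. Then all $t_i, t'_i$ are in $H$ by \eqref{g2}, and so is $z = \tau^{-1}s^{-1}gs'\tau'$. Thus $H$ contains $C$ and all the main letters, whence $H = G$.
\end{proof}

\section{The Possible Ranks}

Putting Lemmas~\ref{ineq} and \ref{key} together, we obtain our main result.

\begin{theorem}\label{main}
Let $k, a, b, m, n$ be positive integers, where $m \ge 2$ if $k \ge 2$. Then the following are equivalent.
\begin{itemize}
\item[(i)] There is a proper $k$-acylindrical amalgam $G = A *_C B$ of torsion-free groups with $\rr(A) = a$, $\rr(B) = b$, $\rr(C) = m$, $\rr(G) = n$.
\item[(ii)] There is such an amalgam in which $A, B$ are torsion-free hyperbolic groups and $C$ is free.
\item[(iii)] We have $a, b \ge 2$, \ $2 \le n \le a+b$,
\begin{align*}
a + b &\le 2m + (2k+1)(n-2) + 2\lfloor k/2 \rfloor + 1 , \\
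\max(a,b) &\le m + (k+1)(n-2) + \lfloor k/2 \rfloor + 1 ,
\end{align*}
and, in case $k = 1$, also $n \ge 3$ and $(a,b,n) \ne (m+2,m+2,3)$.
\end{itemize}
If $k \le 2$, in particular in the malnormal case, the word ``torsion-free'' can be omitted from {\rm (i)}.
\end{theorem}

Note that, for $n \ge 3$, the values $a = m + N(n) + n - 1$ and $b = m + N(n)$ satisfy (iii) and turn both displayed inequalities into equalities. Letting $n$ grow with $m$ fixed, we see that the coefficient $2k+1$ of $\rr(G)$ cannot be lowered, whatever function of $k$ and $\rr(C)$ is added to the bound.

\begin{proof}
Clearly, (ii) implies (i). Assume (i), with torsion allowed if $k \le 2$. The factors are not cyclic, since each of them contains a noncyclic subgroup or a proper nontrivial malnormal subgroup. The bound $n \le a+b$ is obvious. An amalgam of torsion-free groups is torsion-free, so the rest of (iii) follows from Lemma~\ref{ineq}.

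We prove that (iii) implies (ii) by induction on $n$, with $k, m$ fixed, treating $k=1$ first. Call a triple $(a,b,n)$ {\em admissible} if it satisfies (iii). We may assume that $a \ge b$. Note that an admissible triple remains admissible when $n$ is increased up to $a+b$. Also, given the other conditions, the exclusion of $(m+2,m+2,3)$ for $k=1$ says exactly that $\min(a,b) \le m+1$ when $n = 3$.

Suppose first that $(a,b,n-1)$ is not admissible. Put
$$
n_1 := (b - m - N(n))_+ , \qquad n_0 := n - 1 - n_1 .
$$
By \eqref{in3}, we have $n_0 \ge (a - m - N(n))_+ \ge n_1$. Hence $n_0 \ge (n-1)/2$, so $n_0 \ge 1$, and $n_0 \ge 2$ if $n \ge 4$. If $k = 1$ and $n = 3$, then $n_1 = 0$ and $n_0 = 2$. So Lemma~\ref{key} provides an amalgam as in (ii), except that we only know that $\rr(G) \le n$. By the first part of the proof, $(a,b,\rr(G))$ is admissible. Since $(a,b,n-1)$ is not, we get $\rr(G) = n$.

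Next suppose that $(a,b,n-1)$ is admissible and $a \ge 3$. Then $(a-1,b,n-1)$ is admissible as well, and by induction it is realized by some amalgam $G = A *_C B$. By Grushko's theorem, the amalgam
$$
(A * \ZZ) *_C B = G * \ZZ
$$
has the desired ranks. As $A$ is malnormal in $A * \ZZ$, a segment of its tree that is fixed by a nontrivial element lies in a translate of the tree of $G$. So this amalgam is $k$-acylindrical.

It remains to consider the case when $(a,b,n-1)$ is admissible and $a = b = 2$. Then $n$ is $3$ or $4$. If $n = 3$, then $k \ge 2$, and we can use the amalgam already obtained for $k = 1$ and the triple $(2,2,3)$. Let $n = 4$. Apply Lemmas~\ref{words}--\ref{graph} to the presentation
$$
F = \gp{\, c_1, c_2, y_1, \dots, y_m \mid y_j^{-1} W((c_1^jc_2)^2, c_2^2), \ j = 1, \dots, m \,}
$$
of the free group of rank $2$ and to a bouquet of loops labeled $y_1, \dots, y_m$. We see that $C = \gp{y_1, \dots, y_m}$ is a malnormal free subgroup of rank $m$. It lies in the kernel of the epimorphism $F \to (\ZZ/2\ZZ)^2$. Hence the amalgam $F *_C F$ is proper, maps onto $(\ZZ/2\ZZ)^4$ and has rank $4$. This completes the proof.
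\end{proof}

\section{A Remaining Question}

The assumption $m \ge 2$ for $k \ge 2$ cannot simply be dropped from Theorem~\ref{main}. Indeed, let $C$ be infinite cyclic. If $C$ is malnormal in neither factor, then there are $u \in A \setminus C$ and $v \in B \setminus C$ that commensurate $C$. Then $C \cap (uv)^j C (uv)^{-j} \ne \{1\}$ for all $j$, and the amalgam is not $k$-acylindrical for any $k$. If $C$ is malnormal in one of the factors, then the amalgam is $2$-acylindrical. Hence every acylindrical amalgam over an infinite cyclic group satisfies \eqref{in1}--\eqref{in2} with $k = 2$.

We do not know exactly which triples $(a,b,n)$ occur for such amalgams when $C$ is malnormal in only one factor. We also leave open the exact answer for amalgams with torsion when $k \ge 3$. In the proof of the inequalities, the absence of torsion was used only in the case $n = 2$ of Lemma~\ref{size}.

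\end{document}
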